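\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{AP}{Assumption (P)}
\newtheorem*{AG}{Assumption (G)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{On the Zig-Zag process and mixing without refreshment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Zig-Zag process moves at unit speed in each coordinate, and reverses a
coordinate only while it climbs a potential $U$. Existing mixing bounds in high
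dimension add a random refreshment of the velocity. We show that none is needed:
if $U$ has a bounded Hessian and $e^{-U}$ satisfies a Poincar\'e inequality, the
mixing time is polynomial in the dimension and the condition number, even when
$U$ is non convex or has plateaux. We also find the optimal logarithmic growth
of $U$ for ergodicity from every point, and an explicit spectral gap when $U$ is
strongly convex.
\end{abstract}

\section{Introduction}

We study the linear kinetic equation
\begin{equation}\label{eq:f}
\partial_t f=\cL f:=\theta\cdot\nabla_x f+\sum_{i=1}^d
\big(\theta_iU_i(x)\big)_+\big(f(x,F_i\theta)-f(x,\theta)\big)
\end{equation}
on $E:=\R^d\times\{-1,1\}^d$. Throughout, $U\in\mathcal C^1(\R^d)$ is such that
$e^{-U}$ is integrable, $U_i:=\partial_iU$, and $F_i$ changes the sign of the
$i$-th component.

This is the backward equation of the \emph{canonical Zig-Zag process}
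$Z_t=(X_t,\Theta_t)$ of Bierkens, Fearnhead and Roberts \cite{BFR}. The position
obeys $\dot X=\Theta$, and $\Theta_i$ flips at the rate
$\lambda_i(x,\theta):=(\theta_iU_i(x))_+$. Let $\mu$ be the probability measure
proportional to $e^{-U}dx$, and $\pi$ its product with the uniform law on
$\{-1,1\}^d$. The process leaves $\pi$ invariant, and it is used to sample from
$\mu$. The question addressed here is how long it has to be run.

The difficulty is visible on the dissipation in $L^2(\pi)$,
\begin{equation}\label{eq:E}
\cE(f):=\sum_{i=1}^d\int|U_i|\,|D_if|^2\,d\pi,\qquad
D_if(x,\theta):=\tfrac12\big(f(x,\theta)-f(x,F_i\theta)\big).
\end{equation}
It vanishes on functions of $x$, as is usual in kinetic theory. But it does not
control the dependence on $\theta$ either, since the $i$-th velocity is not
relaxed where $U_i=0$. That set is never empty, and it may contain large open
regions. Moreover the law of $Z_t$, started from a point, is typically not
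absolutely continuous, so there is no smoothing effect to rely on.

\smallskip

Even irreducibility is delicate. It was established by Bierkens, Roberts and
Zitt \cite{BRZ}, who proved convergence in total variation from every point when
$U$ is $\mathcal C^3$, has a non degenerate local minimum, and satisfies
$U\geq c\log|x|-c'$ for some $c>d$. Under further conditions on the tails they
obtained geometric ergodicity, with constants that are not explicit. They also
observed that irreducibility fails for $U(x)=\max(|x_1|,|x_2|)$. More precise
information is available in dimension one \cite{FGM,BV}, and for scaling limits
of Gaussian targets \cite{BKR}.

For general targets in high dimension, the quantitative theory concerns a
modified process, in which the velocity is also \emph{refreshed} at some rate
$\gamma>0$. This restores coercivity in $\theta$ and allows the use of
hypocoercivity. Explicit rates were derived in this way by Andrieu, Durmus,
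N\"usken and Roussel \cite{ADNR} and by Lu and Wang \cite{LW}, and subgeometric
ones in \cite{ADW}. Recent work on entropy decay and query complexity
\cite{MW,LL} keeps the refreshment; see also the discussion in \cite{CCLZ}. These
bounds become void as $\gamma\to0$. Yet $\gamma=0$ is the natural choice, since
additional flips tend to increase the asymptotic variance \cite{BD,AL}. To our
knowledge it has remained open whether the canonical process mixes in a time
polynomial in $d$, already for general strongly log-concave targets. We answer
this positively, for a much larger class.

\smallskip

The starting point is an idea of Dou, Salort and Smets \cite{DSS}. They consider
a diffusion in $x$ coupled to a transport in $y$ at a speed $V(x)$ which has two
plateaux. Time spent on one plateau can be traded for time spent on the other,
and this displaces the endpoint in $y$. It yields a lower bound on a transition
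probability which is itself singular, and no information on $V$ outside the
plateaux is needed.

For the Zig-Zag process, the two plateaux are the two values of $\Theta_i$, and
time is traded by moving the first flip of the $i$-th coordinate. We never need
to know where that flip occurs. It has to occur somewhere, because $X_i$ would
otherwise run away at unit speed. Two changes to \cite{DSS} are necessary. The
rates are not translation invariant, so the trade has a cost, which we estimate
for all coordinates at once. Also, a global Doeblin bound would be far too small
in high dimension. We therefore only compare the transition probabilities from
nearby points.

\medskip

We write $P_t$ for the transition semi-group, $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\pi)$, and
$\|\nu\|_\cM:=\sup_{|f|\leq1}\int f\,d\nu$. Both of our theorems are reduced to
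the next lemma, an elementary form of the weak Poincar\'e method of R\"ockner and
Wang \cite{RW}.

\begin{lem}\label{lem:iter}
Let $f$ be measurable, with $|f|\leq1$ and $\int f\,d\pi=0$, and set
$f_t:=P_tf$. Suppose that for some $T>0$, $K\geq1$ and $r\geq0$,
\begin{equation}\label{eq:weak}
\|f_t\|^2\leq K\big(\cD_t+T\cE(f_t)\big)+r\qquad\forall\,t\geq T,
\end{equation}
where $\cD_t:=\|f_{t-T}\|^2-\|f_t\|^2$. Then
$\|f_t\|^2\leq2e^{-t/(6KT)}+r$ for all $t\geq0$.
\end{lem}

\noindent Our first hypothesis is the usual one in the analysis of Langevin
algorithms.

\begin{AP}
The potential is $\mathcal C^2$, and there are constants $L,m>0$ such that
$-L\,{\rm Id}\leq\nabla^2U\leq L\,{\rm Id}$ and
$$
m\Var_\mu(g)\leq\int|\nabla g|^2\,d\mu\qquad\text{for all Lipschitz functions }g.
$$
We set $\kappa:=L/m$.
\end{AP}

\begin{thm}\label{thm:P}
There is a universal constant $C$ with the following property. Assume $(P)$, let
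$\nu\ll\pi$ be a probability measure with $M:=\|d\nu/d\pi\|^2<\infty$, let
$0<\eps<1$, and set $\ell:=\log(3Md\kappa/\eps)$. Then
$$
\|\nu P_t-\pi\|_\cM\leq\eps\qquad\text{for all}\quad
t\geq t_P:=\frac{C}{\sqrt m}\,\kappa^3\,d\,(d+\ell)\,\ell^4 .
$$
\end{thm}

Up to logarithms, the mixing time from a warm start is thus at most
$\kappa^3d^2/\sqrt m$. It remains polynomial when $\log M$ is of order $d$.
Nothing is assumed about convexity, critical points, or the sets $\{U_i=0\}$. In
particular, every log-concave target with a bounded Hessian is covered. The
exponents are not claimed to be optimal. On the other hand $(P)$ does not imply
exponential decay in $L^2(\pi)$, see Subsection \ref{sect:nogap}.

\medskip

The same mechanism settles the qualitative question when $U$ is only
$\mathcal C^1$. The relevant growth turns out to be the following.

\begin{AG}
$U(x)-(d-2)\log|x|\to+\infty$ as $|x|\to\infty$.
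\end{AG}

\begin{thm}\label{thm:G}
Let $d\geq2$.
\begin{enumerate}
\item[i)] If $U(x)\to+\infty$ as $|x|\to\infty$, then $\|\nu P_t-\pi\|_\cM\to0$
for every probability measure $\nu\ll\pi$. Moreover
$\|P_t(z,\cdot)-\pi\|_\cM\to0$ if and only if, starting from $z$, every
coordinate flips almost surely. This is the case for almost every $z$.
\item[ii)] If $(G)$ holds, then $\|P_t(z,\cdot)-\pi\|_\cM\to0$ for every $z\in E$.
\item[iii)] If $d\geq3$ and $0<c<d-2$, there is a smooth $U$, with $e^{-U}$
integrable and $U-c\log(1+|x|)$ bounded below, for which the conclusion of ii)
fails.
\end{enumerate}
\end{thm}

Compared with \cite{BRZ}, the $\mathcal C^3$ regularity and the non degenerate
minimum are removed, and the constant $d$ in the growth condition is lowered to
its optimal value $d-2$. When $d=2$, $(G)$ just says that $U\to+\infty$.

\medskip

For strongly convex potentials we obtain a true spectral gap, with a better
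dependence on $d$ and $\kappa$.

\begin{prop}\label{prop:gap}
Assume that $U\in\mathcal C^2$ and $m\,{\rm Id}\leq\nabla^2U\leq L\,{\rm Id}$,
with $m>0$ and $\kappa=L/m$. Then for every $f\in L^2(\pi)$ with zero mean,
$$
\|P_tf\|\leq2\exp\Big(-\frac{\sqrt L}{10^4\,\kappa^2d}\,t\Big)\|f\|
\qquad\forall\,t\geq0 .
$$
\end{prop}

The proof uses the functional of Dolbeault, Mouhot and Schmeiser \cite{DMS}, as
in \cite{ADNR}. The role of the refreshment is taken by a multiplier which
prevents solutions from concentrating near the hypersurfaces $\{U_i=0\}$.

\medskip

Some other debts should be recorded. Varying switching times to produce an
absolutely continuous component is classical for piecewise deterministic
processes \cite{BH,BLMZ}, and it is used qualitatively in \cite{BRZ}. Step 1 of
Section \ref{sect:G} is close to the control argument by which \cite{BRZ} makes
all coordinates flip. The scheme which combines the overlap of nearby transition
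kernels with isoperimetry goes back to Lov\'asz and Simonovits \cite{LS}; see
\cite{ALPW} for a recent account.

Section \ref{sect:trade} contains the estimate on which both theorems rest.
Theorem \ref{thm:P} is proved in Section \ref{sect:P}, Theorem \ref{thm:G} in
Section \ref{sect:G}, and Proposition \ref{prop:gap} in Section \ref{sect:gap}.
Section \ref{sect:rem} discusses the limits of these results.

\numberwithin{equation}{section}

\section{Trading time between two velocities}\label{sect:trade}

The speed is bounded and the rates are locally bounded, so there are finitely
many flips on bounded time intervals. Fix $z=(x,\theta)$ and $T>0$. A path on
$[0,T]$ is described by the numbers $n=(n_1,\dots,n_d)\in\N^d$ of flips of each
coordinate, and by their times
$$
\bt\in\Sigma_n:=\prod_{i=1}^d\{0<t^i_1<\dots<t^i_{n_i}<T\}.
$$
The law of $(n,\bt)$ has, with respect to Lebesgue measure on each $\Sigma_n$,
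the density
\begin{equation}\label{eq:p}
p_\theta(x,\bt)=e^{-\Lambda}\prod_{i,k}\big((-1)^{k-1}\theta_iU_i(X_{t^i_k})\big)_+,
\qquad\Lambda:=\int_0^T\sum_i\lambda_i(Z_s)\,ds .
\end{equation}
It is continuous on $\R^d\times\overline{\Sigma_n}$, and locally Lipschitz if
$U\in\mathcal C^2$. The endpoint is an affine function of $(x,\bt)$:
\begin{equation}\label{eq:end}
X_{T,i}=x_i+\theta_i\big(2t^i_1-2t^i_2+\dots+(-1)^{n_i}T\big),\qquad
\Theta_{T,i}=(-1)^{n_i}\theta_i .
\end{equation}

The reversed path $(X_{T-s},-\Theta_{T-s})$ has the same rates at its flips.
Since $\sum_i(\lambda_i(x,\theta)-\lambda_i(x,-\theta))=\theta\cdot\nabla U(x)$,
we obtain
\begin{equation}\label{eq:rev}
e^{-U(x)}\,p_\theta(x,\bt)=e^{-U(X_T)}\,p_{-\Theta_T}(X_T,T-\bt),
\end{equation}
where $T-\bt$ denotes the reversed flip times. For fixed $\bt$ the map
$x\mapsto X_T$ is a translation, so \eqref{eq:rev} shows that $\pi$ is invariant.

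\begin{proof}[Proof of Lemma \ref{lem:iter}]
Start the process from $\pi$. The bounded martingale $s\mapsto f_{t-s}(Z_s)$ is
continuous between flips, and it jumps by $-2D_if_{t-s}(Z_{s-})$ when the $i$-th
coordinate flips. The expected sum of the squares of its jumps is at most the
increment of its second moment. As $|D_if|^2$ is even in $\theta_i$, this reads
$$
2\int_0^t\cE(f_s)\,ds\leq\|f\|^2-\|f_t\|^2 .
$$
Average \eqref{eq:weak} over $t\in[s+T,s+2T]$, using the last inequality and the
fact that $\|f_t\|$ is non increasing. We find
$$
\|f_{s+2T}\|^2\leq2K\big(\|f_s\|^2-\|f_{s+2T}\|^2\big)+r,
$$
that is $\|f_{s+2T}\|^2-r\leq\frac{2K}{2K+1}(\|f_s\|^2-r)$. The conclusion
follows by iteration.
\end{proof}

We now keep only the part of the transition probability on which time can be
traded in every coordinate:
$$
Q_T(z,B):=\PP_z\big(Z_T\in B\text{ and every coordinate flips during }(0,T)\big)
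\leq P_T(z,B).
$$

\begin{lem}\label{lem:trade}
The measure $Q_T(z,\cdot)$ is absolutely continuous with respect to $\pi$, and it
depends continuously on $z$ for the norm $\|\cdot\|_\cM$. If $U\in\mathcal C^2$
and $\|\nabla^2U\|\leq L$, then for all $x,h\in\R^d$ and all $\theta$,
\begin{equation}\label{eq:trade}
\big\|Q_T((x+h,\theta),\cdot)-Q_T((x,\theta),\cdot)\big\|_\cM
\leq4|h|\big(|\nabla U(x)|+L|h|+LT\sqrt d\big).
\end{equation}
\end{lem}

\begin{proof}
Sums over $n$ are restricted to $n_i\geq1$ for all $i$. We write
$\tau_i:=t^i_1$ and $p:=p_\theta$, extended by zero outside $\Sigma_n$. By
\eqref{eq:end}, $X_T$ is an invertible affine function of
$(\tau_1,\dots,\tau_d)$, which gives the absolute continuity.

Let $b$ be the displacement of $\bt$ which moves each $\tau_i$ by
$-\theta_ih_i/2$ and leaves the other times fixed. By \eqref{eq:end}, the data
$(x+h,\bt+b)$ and $(x,\bt)$ have the same endpoint. The left hand side of
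\eqref{eq:trade} is therefore at most
\begin{equation}\label{eq:shift}
\sum_n\int\big|p(x+h,\bt+b)-p(x,\bt)\big|\,d\bt .
\end{equation}
Each term tends to zero with $h$. For $|h|\leq1$ it is bounded by
$2\prod_i(AT)^{n_i}/n_i!$, where $A$ is a local bound on the rates. This proves
the continuity.

Assume now that $H:=\nabla^2U$ satisfies $\|H\|\leq L$, and denote by a dot the
derivative in the direction $(h,b)$. Along a line in this direction, $p$ is
Lipschitz inside the convex set $\Sigma_n$ and may jump at its boundary. Hence
\eqref{eq:shift} is at most $\int_0^1N(x+sh)\,ds$, where
$$
N(x):=\sum_n\int_{\Sigma_n}|\dot p|\,d\bt+
\sum_n\int_{\partial\Sigma_n}p\,|b\cdot{\bf n}|
$$
and ${\bf n}$ is the unit normal. It suffices to show that $N(x)\leq4R|h|$, with
$R:=|\nabla U(x)|+LT\sqrt d$. Since $|H\Theta|\leq L\sqrt d$, every path from $x$
satisfies
\begin{equation}\label{eq:R}
\sum_i|h_i|\sup_{s\leq T}|U_i(X_s)|\leq
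\sum_i|h_i|\Big(|U_i(x)|+\int_0^T|(H(X_s)\Theta_s)_i|\,ds\Big)\leq R|h| .
\end{equation}

\smallskip\noindent{\bf The boundary.} Three kinds of faces are not parallel to
$b$. On $\{\tau_i=t^i_2\}$ the density vanishes, because
$(U_i)_+(-U_i)_+=0$. On $\{\tau_i=0\}$ it equals $\lambda_i(z)$ times a path
density for the process started from $(x,F_i\theta)$. These faces thus contribute
at most $\frac12|h_i||U_i(x)|$. On $\{\tau_i=T\}$, which is a face when $n_i=1$,
it equals $\lambda_i(Z_T)$ times a path density for the process started from $z$.
These contribute at most $\frac12|h_i|\,\EE_z|U_i(X_T)|$. By \eqref{eq:R}, the
boundary term in $N(x)$ is at most $R|h|$.

\smallskip\noindent{\bf The interior.} We may assume that all flip times are
distinct. Also $\dot p=0$ almost everywhere on $\{p=0\}$, so that only the
logarithmic derivative of \eqref{eq:p} matters. At a fixed time $s$ which is not
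a flip time, the position has the derivative
$$
\xi_s:=\big(h_i\mathbf 1_{s\leq\tau_i}\big)_{1\leq i\leq d},\qquad|\xi_s|\leq|h|.
$$
Moving $\tau_i$ also changes the sign of $\Theta_i$ on a short interval, where
$\lambda_i$ is modified by $|U_i|$. Therefore, by \eqref{eq:R},
$$
|\dot\Lambda|\leq\int_0^T\sum_i|(H(X_s)\xi_s)_i|\,ds
+\frac12\sum_i|h_i||U_i(X_{\tau_i})|\leq LT\sqrt d\,|h|+\frac12R|h| .
$$
Consider next a flip of the $i$-th coordinate at time $s$. The point at which it
occurs has the derivative $\xi_s-\frac12\theta_ih_i\Theta_{s-}$ if it is the
first flip of that coordinate, and $\xi_s$ otherwise. The derivative of the
corresponding factor in \eqref{eq:p} is thus bounded by
$$
a_i(s):=|(H(X_s)\xi_s)_i|+\tfrac12|h_i|\,|(H(X_s)\Theta_{s-})_i|,
$$
and $\sum_ia_i(s)\leq\frac32L\sqrt d\,|h|$. The process $a_i$ is predictable, and
the flips of the $i$-th coordinate have intensity $\lambda_i$. Hence
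$$
\EE_z\sum_{i,k}\frac{a_i(t^i_k)}{\lambda_i(Z_{t^i_k-})}\leq
\EE_z\int_0^T\sum_ia_i(s)\,ds\leq\frac32LT\sqrt d\,|h| .
$$
Note that the possibly small rates in the denominator have disappeared.
Altogether $N(x)\leq\frac32R|h|+\frac52LT\sqrt d\,|h|\leq4R|h|$.
\end{proof}

Lemma \ref{lem:trade} is used as follows. With $f$ as in Lemma \ref{lem:iter} and
$t\geq T$, let $\sigma^2(z)$ be the variance of $f_{t-T}$ under $P_T(z,\cdot)$.
The corresponding mean is $f_t(z)$, and $\int\sigma^2\,d\pi=\cD_t$. Suppose that
$$
Q_T(z,E)-\|Q_T(z,\cdot)-Q_T(z',\cdot)\|_\cM\geq\alpha>0 .
$$
Then $P_T(z,\cdot)$ and $P_T(z',\cd)$ both dominate a common measure of mass
$\alpha$. Integrating
$|f_t(z)-f_t(z')|^2\leq2|f_{t-T}-f_t(z)|^2+2|f_{t-T}-f_t(z')|^2$ against it, we
get
\begin{equation}\label{eq:overlap}
|f_t(z)-f_t(z')|^2\leq\frac2\alpha\big(\sigma^2(z)+\sigma^2(z')\big).
\end{equation}
Finally, a coordinate which does not flip travels a distance $T$. By
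stationarity, for any $\bar x\in\R^d$,
\begin{equation}\label{eq:noflip}
\int\big(1-Q_T(z,E)\big)\,d\pi(z)\leq
2\sum_{i=1}^d\mu\big(|x_i-\bar x_i|\geq T/2\big).
\end{equation}

\section{Under a Poincar\'e inequality}\label{sect:P}

In this section we prove Theorem \ref{thm:P}. The letter $C$ denotes universal
constants.

Two known consequences of the Poincar\'e inequality are needed. The first is
exponential concentration \cite{BL}: if $g$ is $1$-Lipschitz, then
\begin{equation}\label{eq:conc}
\mu\Big(g-\int g\,d\mu\geq r\Big)\leq3e^{-\sqrt m\,r}\qquad\forall\,r\geq0 .
\end{equation}
For the second, let $\eta>0$, $X\sim\mu$, and $Y:=X+\sqrt\eta\,\zeta$ with
$\zeta$ an independent standard Gaussian vector. Given $Y$, let $X'$ be an
independent copy of $X$. Then for bounded $g$,
\begin{equation}\label{eq:prox}
\Var_\mu(g)\leq\frac12\Big(1+\frac1{m\eta}\Big)\EE|g(X)-g(X')|^2 .
\end{equation}
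This is the spectral gap of the proximal sampler \cite{CCSW}, and we recall its
proof. Let $\mu_\eta$ be the law of $Y$ and $g_\eta(Y):=\EE[g(X)|Y]$. The heat
equation and the Poincar\'e inequality for the convolution $\mu_\eta$ give
$$
\frac d{d\eta}\Var_{\mu_\eta}(g_\eta)=-\int|\nabla g_\eta|^2d\mu_\eta
\leq-\frac{\Var_{\mu_\eta}(g_\eta)}{m^{-1}+\eta}.
$$
Thus $\Var_{\mu_\eta}(g_\eta)\leq\Var_\mu(g)/(1+m\eta)$, which is
\eqref{eq:prox}.

Let $\bar x$ be the mean of $\mu$ and $y_i:=x_i-\bar x_i$. Integration by parts,
and the Poincar\'e inequality for $y_i$ and $y_i^2$, yield
\begin{equation}\label{eq:moments}
\int U_i^2\,d\mu\leq L,\qquad\int y_i^2\,d\mu\leq\frac1m,\qquad
\int y_i^4\,d\mu\leq\frac5{m^2}.
\end{equation}
Since $\int U_iy_i\,d\mu=1$, we also see that $\kappa\geq1$.

Fix $k\geq1$, to be chosen at the end, and set $T:=k/\sqrt m$. Note that
$T\sqrt L\geq1$. Let $f$ be as in Lemma \ref{lem:iter}, let $t\geq T$, and write
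$\bar f_t(\theta):=\int f_t(x,\theta)\,d\mu(x)$.

\medskip\noindent{\bf Step 1: the position.} Choose $\eta$ so that
$$
2\sqrt{3\eta(d+k)}=\frac1{64LT\sqrt d},\qquad\text{whence}\qquad
1+\frac1{m\eta}\leq C\kappa^2k^2d(d+k).
$$
Take $X,X'$ as in \eqref{eq:prox} and an independent uniform $\theta$. Both
$z:=(X,\theta)$ and $z':=(X',\theta)$ have law $\pi$. Let $\mathcal G$ be the
event on which
$$
Q_T(z,E)\geq\frac34,\qquad|\nabla U(X)|\leq2LT\sqrt d,\qquad
|X-X'|\leq\frac1{64LT\sqrt d}.
$$
By \eqref{eq:noflip}, \eqref{eq:conc} and Markov's inequality, the first
condition fails with probability at most $48de^{-k/2}$. The function $|\nabla U|$
is $L$-Lipschitz, and its mean is at most $\sqrt{Ld}\leq LT\sqrt d$. So the
second fails with probability at most $3e^{-k}$. For the third, $(Y-X)/\sqrt\eta$
and $(Y-X')/\sqrt\eta$ are standard Gaussian vectors. Each has norm at most
$\sqrt d+\sqrt{2k}\leq\sqrt{3(d+k)}$ outside an event of probability $e^{-k}$.
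Hence $\PP(\mathcal G^c)\leq53de^{-k/2}$.

On $\mathcal G$, the right hand side of \eqref{eq:trade} with $h=X'-X$ is at most
$16LT\sqrt d\,|h|\leq\frac14$, so that \eqref{eq:overlap} holds with
$\alpha=\frac12$. Outside $\mathcal G$ we use $|f_t|\leq1$. This gives
$\EE|f_t(z)-f_t(z')|^2\leq8\cD_t+4\PP(\mathcal G^c)$, and by \eqref{eq:prox}
\begin{equation}\label{eq:position}
\|f_t-\bar f_t\|^2\leq C\kappa^2k^2d(d+k)\big(\cD_t+de^{-k/2}\big).
\end{equation}

\medskip\noindent{\bf Step 2: the velocity.} The operator $\sum_iD_i$, acting on
functions of $\theta$, has the eigenvalues $0,1,\dots,d$, and its kernel consists
of the constants. As $\bar f_t$ has zero mean, we may write
$$
\bar f_t=\sum_i\alpha_i,\qquad\alpha_i=D_i\psi,\qquad
\sum_i\|\alpha_i\|^2\leq\|\bar f_t\|^2,
$$
for some function $\psi(\theta)$. For a vector field $v$, let
$\nabla^*v:=\nabla U\cdot v-{\rm div}\,v$, and recall the identity
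\begin{equation}\label{eq:bochner}
\int(\nabla^*v)^2\,d\mu=\int\Big(\sum_{i,j}\partial_iv_j\,\partial_jv_i
+v\cdot\nabla^2U\,v\Big)d\mu .
\end{equation}
Take $v_i:=\alpha_iy_i$. Then $\bar f_t=\sum_iU_iy_i\alpha_i-\nabla^*v$. The
function $\nabla^*v$ has zero mean in $x$, and
$\|\nabla^*v\|^2\leq(1+\kappa)\|\bar f_t\|^2$ by \eqref{eq:bochner} and
\eqref{eq:moments}. Since $\alpha_i$ is odd in $\theta_i$,
$$
\|\bar f_t\|^2=\langle f_t,\bar f_t\rangle
=\sum_i\langle D_if_t,U_iy_i\alpha_i\rangle-\langle f_t-\bar f_t,\nabla^*v\rangle .
$$
By \eqref{eq:moments} we have $\int|U_i|y_i^2\,d\mu\leq\sqrt{5L}/m$. The
Cauchy--Schwarz inequality now gives
$$
\|\bar f_t\|\leq\Big(\frac{\sqrt{5L}}m\,\cE(f_t)\Big)^{1/2}
+\sqrt{2\kappa}\,\|f_t-\bar f_t\|,
$$
and therefore, as $\sqrt L/m\leq\sqrt\kappa\,T$,
\begin{equation}\label{eq:velocity}
\|f_t\|^2\leq5\kappa\|f_t-\bar f_t\|^2+5\sqrt\kappa\,T\cE(f_t).
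\end{equation}

\medskip\noindent{\bf Step 3: conclusion.} By \eqref{eq:position} and
\eqref{eq:velocity}, Lemma \ref{lem:iter} applies with
$$
K=C\kappa^3k^2d(d+k),\qquad r=Kde^{-k/2}\leq C\kappa^3d^3e^{-k/4}.
$$
Take for $k$ a sufficiently large universal multiple of $\ell$, so that
$r\leq\eps^2/(8M)$. For $t\geq6KT\log(16M/\eps^2)$, and hence for $t\geq t_P$, we
obtain $\|P_tf\|^2\leq\eps^2/(4M)$ for every $f$ with zero mean and $|f|\leq1$.
Since
\begin{equation}\label{eq:duality}
\|\nu P_t-\pi\|_\cM\leq2\sqrt M\,
\sup\Big\{\|P_tf\|:\ |f|\leq1,\ \int f\,d\pi=0\Big\},
\end{equation}
Theorem \ref{thm:P} follows.\qed

\section{Under a growth condition only}\label{sect:G}

In this section we prove Theorem \ref{thm:G}. In Steps 1 to 3 we assume that
$U\to+\infty$ at infinity, which is implied by $(G)$.

\medskip\noindent{\bf Step 1: all coordinates can flip.} We claim that for every
$z$ there is $T$ such that $Q_T(z,E)>0$. Call a finite path admissible if its
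density \eqref{eq:p} is positive. By continuity of the density, it suffices to
find an admissible path from $z$ on which all coordinates flip.

Choose one whose set $S$ of flipped coordinates is maximal, and suppose that
$S\neq\{1,\dots,d\}$. Prolong it indefinitely, by flipping $i\in S$ as soon as
$\Theta_iU_i(X_t)\geq e^{-t}$. Right after such a flip this quantity is at most
$-e^{-t}$. As $\nabla U$ is locally uniformly continuous, there are finitely many
flips in bounded time, and the path remains admissible. For $j\notin S$ we have
$\Theta_jU_j(X_t)\leq0$ along the prolongation, since otherwise $j$ could be
flipped too. Hence $\frac d{dt}U(X_t)\leq de^{-t}$ and $U(X_t)$ is bounded above.
But $|X_{t,j}|\to\infty$ for $j\notin S$, a contradiction.

\medskip\noindent{\bf Step 2: proof of i).} Let $B\subset\R^d$ be a closed cube,
so large that no $U_i$ vanishes identically on it. The functions
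$z\mapsto Q_T(z,E)$ are continuous and increase with $T$. By Step 1 and
compactness, there are $T,\alpha>0$ with $Q_T(\cdot,E)\geq2\alpha$ on
$B\times\{-1,1\}^d$. By Lemma \ref{lem:trade}, there is $h_0>0$ such that
\eqref{eq:overlap} holds for $z=(x,\theta)$ and $z'=(x',\theta)$ whenever
$x,x'\in B$ and $|x-x'|\leq h_0$.

Let $f$ be as in Lemma \ref{lem:iter} and $t\geq T$. Below, $C_B$ denotes
constants independent of $f$ and $t$. Divide $B$ into congruent cubes of diameter
at most $h_0/2$, and integrate \eqref{eq:overlap} over pairs of equal or adjacent
cubes. If $c_\theta$ is the mean of $f_t(\cdot,\theta)$ on $B$, we obtain
$$
\int_B|f_t(x,\theta)-c_\theta|^2\,d\mu\leq C_B\cD_t .
$$
It follows that
$|c_\theta-c_{F_i\theta}|^2\int_B|U_i|\,d\mu\leq C_B(\cD_t+\cE(f_t))$, and the
integral on the left is positive. So $f_t$ is close on $B\times\{-1,1\}^d$ to a
single constant $c\in[-1,1]$, and
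$$
\|f_t\|^2\leq\|f_t-c\|^2\leq C_B\big(\cD_t+\cE(f_t)\big)+4\mu(B^c).
$$
We apply Lemma \ref{lem:iter}, let $t\to\infty$, and then let $B$ exhaust $\R^d$.
The supremum in \eqref{eq:duality} tends to zero. This proves the convergence
when $\nu$ has a bounded density, and by approximation for every $\nu\ll\pi$.

If every coordinate flips almost surely from $z$, then $Q_T(z,E)\to1$ as
$T\to\infty$. Since $Q_T(z,\cdot)\ll\pi$, we conclude that $P_t(z,\cdot)\to\pi$.
Otherwise $P_t(z,\cdot)$ keeps a fixed positive mass on a moving hyperplane, and
it does not converge. By \eqref{eq:noflip}, the first case occurs for almost
every $z$.

\medskip\noindent{\bf Step 3: proof of ii).} Let $J$ be a non empty set of
coordinates and $S$ its complement, and fix $(x_J,\theta_J)$. We integrate
\eqref{eq:rev} over the paths which start with $|x_S|_\infty\leq R$ and have no
flip in $J$. This gives
\begin{multline*}
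\sum_{\theta_S}\int_{|x_S|_\infty\leq R}e^{-U(x)}\,
\PP_{(x,\theta)}\big(\text{no flip in $J$ during }(0,T)\big)\,dx_S\\
\leq2^{|S|}\int_{|y_S|_\infty\leq R+T}e^{-U(y_S,\,x_J+T\theta_J)}\,dy_S,
\end{multline*}
with no integration when $S$ is empty. The lower limit of the right hand side as
$T\to\infty$ is zero. If $|J|=1$, this is because $e^{-U}$ is integrable. If
$|J|\geq2$, the domain of integration has volume $O(T^{d-2})$ and $(G)$ applies.
Thus for \emph{every} $(x_J,\theta)$ and almost every $x_S$, some coordinate in
$J$ flips almost surely.

Now start from any $z$, and let $n\in\N$. On the event that the coordinates which
have flipped by time $n$ are exactly those of $S$, the vector $X_{n,J}$ is
deterministic. By \eqref{eq:end}, $X_{n,S}$ has an absolutely continuous law on
that event. By the Markov property, some coordinate in $J$ then flips later,
almost surely. Taking the union over $n$ and $J$, we see that all coordinates
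flip almost surely, and ii) follows from i).

\medskip\noindent{\bf Step 4: proof of iii).} Choose $\beta,\gamma\in(0,1)$ with
$(d-2)\beta\gamma=c$. We first construct a smooth $W(y,s)\geq0$ on $\R^2$ and a
time $s_*>0$ with two properties:
\begin{enumerate}
\item[a)] $W(y,s)\geq\beta\gamma\log s-C$ for $s\geq1$;
\item[b)] the one dimensional Zig-Zag process $Y_s$ in the time dependent
potential $W(\cdot,s)$, started from $(0,+1)$ at time $s_*$, never meets the set
$\{\partial_sW\neq0\}$ with probability at least $\frac12$.
\end{enumerate}
Let $\omega$ be smooth, even and non decreasing on $[0,\infty)$, with
$\omega(u)\geq\max(|u|,\frac12)$ and $\omega(u)=|u|$ for $|u|\geq1$. Set
$$
V_r(y):=\gamma\log\big(r\,\omega(y/r)\big),\qquad W(y,s):=V_{r(s)}(y),\qquad
r_n:=2^{\beta n}.
$$
Here $r(s)$ is smooth and equals $r_{n_0}\geq2$ for $s\leq s_*:=2^{n_0}$. For
$n\geq n_0$ it increases from $r_n$ to $r_{n+1}$ during an interval
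$[s_n,s_n+1]$, and it is constant between these intervals. The times
$s_n\in I_n:=[2^n,3\cdot2^{n-1}]$ are chosen inductively below. Property a) holds
for any such choice.

Given the earlier choices, run the process on $I_n$ in the fixed potential
$V:=V_{r_n}$. Let $\rho_\pm$ be the time averages over $I_n$ of the laws of $Y_s$
with velocity $\pm1$. They are supported in $\{|y|\leq2^{n+1}\}$, and they solve
$$
\pm\rho_\pm'+(\pm V')_+\rho_\pm-(\mp V')_+\rho_\mp=e_\pm,\qquad
\|e_+\|_\cM+\|e_-\|_\cM\leq2^{2-n}.
$$
For $\rho:=\rho_++\rho_-$ and $j:=\rho_+-\rho_-$, this means that
$$
j'=e_++e_-,\qquad(e^V\rho)'=e^V\big(e_+-e_--|V'|j\big).
$$
Integrating from the left, we get $|j|\leq2^{2-n}$ and then
$e^V\rho\leq C2^{(\gamma-1)n}$. As $e^{-V}\leq(r_n/2)^{-\gamma}$, the
$\rho$-mass of $\{|y|\leq r_{n+1}+1\}$ is at most $C(r_n/2^n)^{1-\gamma}$, with
$C$ independent of $n$ and $n_0$. We may therefore choose $s_n\in I_n$ such that
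$$
\PP\big(|Y_{s_n}|\leq r_{n+1}+1\big)\leq C2^{-(1-\beta)(1-\gamma)n}.
$$
Outside this event $|Y_s|>r_{n+1}$ during $[s_n,s_n+1]$, and in that region
$W=\gamma\log|y|$ does not depend on $s$. Summing over $n\geq n_0$ gives b) for
large $n_0$.

Write now $x=(y,x_{d-1},x_d)$ with $y\in\R^{d-2}$, and set
$s:=(x_{d-1}+x_d)/2$ and $w:=x_{d-1}-x_d$. Let $\Gamma\geq0$ be smooth, with
$\Gamma(u)=0$ for $u\geq0$ and $\Gamma(u)\geq|u|-1$ for $u\leq0$. Define
$$
U(x):=\sum_{i=1}^{d-2}\Big(W(y_i,s)+\Gamma(s-y_i)+\Gamma(s+y_i)\Big)
+e^{|y|^2+s^2}w^2 .
$$
The last term makes $e^{-U}$ integrable, and it is at least $w^2$. The sum is at
least $c\log(1+|y|+|s|)-C$. This follows from a) where $s\geq|y|_\infty/2$, and
from the terms in $\Gamma$ elsewhere. Hence $U-c\log(1+|x|)$ is bounded below.

On the set $\{w=0,\ |y|_\infty\leq s\}$ we have
$$
\partial_{y_i}U=\partial_yW(y_i,s),\qquad
U_{d-1}=U_d=\frac12\sum_i\partial_sW(y_i,s).
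$$
Start from $y=0$ and $x_{d-1}=x_d=s_*$, with all velocities equal to $+1$. Until
one of the last two coordinates flips, the process stays in that set, and the
$y_i$ evolve as independent copies of $Y$. By b), with probability at least
$2^{-(d-2)}$ the last two coordinates never flip. By i), convergence fails from
this starting point.\qed

\section{A spectral gap for strongly convex potentials}\label{sect:gap}

In this section we prove Proposition \ref{prop:gap}. Rescaling space and time by
$\sqrt L$, we may assume that $\kappa^{-1}{\rm Id}\leq H:=\nabla^2U\leq{\rm Id}$.
By density we may also assume that the initial datum, of zero mean, is Lipschitz
and constant outside a compact set. The speed of propagation being finite, the
solution $f$ of \eqref{eq:f} keeps these properties, and it is locally Lipschitz
in time. This justifies the computations below. We split
$$
\cL=\mathcal A-\mathcal S,\qquad
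\mathcal A:=\theta\cdot\nabla-\sum_i\theta_iU_iD_i,\qquad
\mathcal S:=\sum_i|U_i|D_i .
$$
In $L^2(\pi)$ the operator $\mathcal A$ is skew-symmetric and $\mathcal S$ is
symmetric, so that $\frac d{dt}\|f\|^2=-2\cE$ with $\cE:=\cE(f)$. Let $\Pi$ be
the average in $\theta$, and set $a:=\Pi f$, $g:=f-a$ and $b:=\Pi(\theta f)$.
Then $\|b\|\leq\|g\|$ and $\partial_ta=-\nabla^*b$.

\medskip\noindent{\bf The macroscopic part.} Let $\phi(x)$ solve
$\nabla^*\nabla\phi=a$. By \eqref{eq:bochner},
$\|\nabla\phi\|^2\leq\kappa\|a\|^2$ and $\|\nabla^2\phi\|\leq\|a\|$. We set
$$
\mathcal I:=\langle f,\theta\cdot\nabla\phi\rangle=\langle b,\nabla\phi\rangle,
\qquad|\mathcal I|\leq\tfrac12\sqrt\kappa\,\|f\|^2,
$$
and estimate the three terms in $\dot{\mathcal I}$.

First, $-\nabla\partial_t\phi$ is the orthogonal projection of $b$ on gradients,
so $\langle b,\nabla\partial_t\phi\rangle\geq-\|g\|^2$. Next,
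$\mathcal A(\theta\cdot\nabla\phi)=-a+\sum_{i\neq j}\theta_i\theta_j\partial_{ij}\phi$,
whence
$$
\langle\mathcal Af,\theta\cdot\nabla\phi\rangle\geq\|a\|^2-\sqrt2\,\|g\|\|a\| .
$$
Finally, integration by parts gives
$\|U_iu\|^2\leq2\|u\|^2+4\|\partial_iu\|^2$ for any $u(x)$. Taking
$u=\partial_i\phi$, we get
$\sum_i\int|U_i||\partial_i\phi|^2d\mu\leq3\kappa\|a\|^2$, and so
$|\langle\mathcal Sf,\theta\cdot\nabla\phi\rangle|\leq\sqrt{3\kappa\cE}\,\|a\|$.

Together these yield
$\dot{\mathcal I}\geq\frac12\|a\|^2-3\|g\|^2-3\kappa\cE$, that is
\begin{equation}\label{eq:macro}
\|f\|^2\leq2\dot{\mathcal I}+7\|g\|^2+6\kappa\cE .
\end{equation}

\medskip\noindent{\bf The degenerate region.} For $0<\delta<1$, let
$I(x):=\{i:|U_i(x)|<\delta\}$. Since $\Pi g^2\leq\sum_i\Pi|D_if|^2$,
\begin{equation}\label{eq:micro}
\|g\|^2\leq\frac\cE\delta+\int_{\{I\neq\emptyset\}}f^2\,d\pi .
\end{equation}
To control the last term, let $\chi$ be the odd function equal to $u$ on
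$[0,\delta]$, to $\delta$ on $[\delta,1]$ and to $\delta/u$ on $[1,\infty)$. Set
$$
\psi:=\sum_i\theta_i\chi(U_i),\qquad\mathcal J:=\int\psi f^2\,d\pi,\qquad
|\psi|\leq\delta d .
$$
We have $2f\cL f=\cL(f^2)-4\sum_i\lambda_i|D_if|^2$, and the last sum, with its
factor $4$, has integral $2\cE$. Hence
$$
-\dot{\mathcal J}\geq\int f^2(\mathcal A+\mathcal S)\psi\,d\pi-2\delta d\,\cE .
$$
Let $\theta_I$ be obtained from $\theta$ by setting to zero the components
outside $I(x)$. Using $|u\chi(u)|\leq\delta$,
$\chi'(u)=\mathbf 1_{|u|<\delta}-\delta u^{-2}\mathbf 1_{|u|>1}$ and
$\sum_i|(H\theta)_i|\leq d$, we find almost everywhere
$$
(\mathcal A+\mathcal S)\psi=\sum_i\chi'(U_i)\theta_i(H\theta)_i
+\sum_i(\theta_i|U_i|-U_i)\chi(U_i)\geq\theta_I\cdot H\theta-3\delta d .
$$
Set $h:=H\theta_I$ and $q:=\theta_I\cdot H\theta_I$. Then $q\geq|I|/\kappa$,
$|h|^2\leq q$, and $\theta_I\cdot H\theta=q+\sum_{j\notin I}\theta_jh_j$. For
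$j\notin I$, the coefficient $h_j$ does not depend on $\theta_j$. Therefore
$\Pi(f^2\theta_jh_j)=2\Pi(f\theta_jh_jD_jf)$, and
$$
\Big|\sum_{j\notin I}\Pi(f^2\theta_jh_j)\Big|\leq\frac12\Pi(qf^2)
+2\sum_{j\notin I}\Pi|D_jf|^2 .
$$
The last sum only involves coordinates with $|U_j|\geq\delta$, so its integral is
at most $\cE/\delta$. We arrive at
\begin{equation}\label{eq:nonconc}
\frac1{2\kappa}\int_{\{I\neq\emptyset\}}f^2\,d\pi\leq-\dot{\mathcal J}
+3\delta d\,\|f\|^2+\Big(\frac2\delta+2\delta d\Big)\cE .
\end{equation}

\medskip\noindent{\bf Conclusion.} With $\delta:=1/(84\kappa d)$, the
inequalities \eqref{eq:macro}, \eqref{eq:micro} and \eqref{eq:nonconc} combine
into
$$
\frac12\|f\|^2\leq\frac d{dt}\big(2\mathcal I-14\kappa\mathcal J\big)
+3000\,\kappa^2d\,\cE,\qquad
|2\mathcal I-14\kappa\mathcal J|\leq2\kappa\|f\|^2 .
$$
The functional
$\mathcal H:=1500\,\kappa^2d\,\|f\|^2-2\mathcal I+14\kappa\mathcal J$ thus lies
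between $1498\,\kappa^2d\,\|f\|^2$ and $1502\,\kappa^2d\,\|f\|^2$, and it
satisfies $\dot{\mathcal H}\leq-\frac12\|f\|^2$. Gronwall's lemma completes the
proof.\qed

\section{Additional remarks}\label{sect:rem}

\subsection{On the lack of a spectral gap}\label{sect:nogap}
Theorem \ref{thm:P} cannot be upgraded to exponential decay in $L^2(\pi)$. Take
$d=2$ and $U^0:=\sqrt{1+x_1^2}+\sqrt{1+x_2^2}$, which satisfies $(P)$. Consider,
for $n\geq1$, the strips
$$
\{|x_1+x_2-10n|\leq1,\ |x_1-x_2|\leq n\}.
$$
On the unit neighborhood of the $n$-th strip, $U^0-10n$ is bounded uniformly in
$n$. Using cut-off functions we can thus make the potential equal to $10n$ on the
strip, by a perturbation which is bounded together with its Hessian. Assumption
$(P)$ is preserved.

A particle with velocity $(1,-1)$ travels along the $n$-th strip, without any
flip, for a time of order $n$. Let $B_n$ be a small fixed ball at the center of
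the strip, equipped with that velocity. For fixed $t$ and large $n$ we have
$\|P_t\mathbf 1_{B_n}\|^2\geq\pi(B_n)$, while $\pi(B_n)\to0$. The norm of $P_t$
on functions of zero mean is therefore equal to $1$ for all $t$. In particular,
for this target no argument based on a uniform $L^2$ coercivity estimate can give
Theorem \ref{thm:P}.

\subsection{On the growth of the potential}
When $d=2$, $(G)$ cannot be dropped either. For
$U=e^{(x_1+x_2)^2}(x_1-x_2)^2$ the function $e^{-U}$ is integrable, but a
particle started on the diagonal with velocity $(1,1)$ never flips. We do not
know whether part i) of Theorem \ref{thm:G} holds for every $\mathcal C^1$
potential with $e^{-U}$ integrable.

\subsection{On the dependence on the dimension}
With refreshment, the $L^2$ rate of \cite{LW} for strongly log-concave targets
does not depend on $d$. We do not recover this. The factor $d$ in Proposition
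\ref{prop:gap} arises because the single multiplier $\psi$ has to detect
concentration near any one of $d$ hypersurfaces. For product targets the
semi-group tensorizes and the factor is absent. Whether it can be removed in
general, and what the optimal powers in Theorem \ref{thm:P} are, remain open.

\end{document}
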